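\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\N{{\mathcal N}}
\def\V{{\mathcal V}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\kk{\Bbbk}
\def\HH{\widehat H}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{tma}[prop]{Theorem}
\newtheorem{lma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem*{df}{Definition}

\begin{document}

\title[Smooth families of lines]{On the Picard group and the topology of smooth families of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth subvariety of dimension at least $n$ of the Grassmannian $\G(1,n)$ of lines in $\P^n$. We determine the integral cohomology of the pair $(\G(1,n),X)$ in the whole Barth--Larsen range, with no numerical hypothesis on $X$. It vanishes if the lines cover $\P^n$, which confirms an expectation of Arrondo and Caravantes. In general, either it vanishes, or the union of the lines is smooth and determines it by an explicit formula. As an application, $\Pic X$ is generated by the Pl\"ucker class, the only exception being the variety of lines on a smooth quadric in $\P^5$.
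\end{abstract}

\maketitle

By the theorems of Barth and Larsen (\cite{B}, \cite{BL}, \cite{L}), a smooth complex subvariety of dimension $d$ in $\P^N$ has the integral cohomology of $\P^N$ up to degree $2d-N$. For other homogeneous spaces the general results cover a much shorter range. Take the Grassmannian $\G(1,n)$ of lines in $\P^n$, of dimension $N=2n-2$, and a smooth subvariety $X$ of codimension $c$. After work of Barth and Van de Ven \cite{BV} in codimension two, Sommese \cite{S} proved that $\pi_i(\G(1,n),X)=0$ for $i\le n+1-2c$. The analogue of the Barth--Larsen bound would be $i\le 2n-1-2c$.

Arrondo and Caravantes \cite[Theorem 2.1]{AC} reached the Barth--Larsen range for the rank of the Picard group. Using connectedness theorems of Debarre \cite{D}, they showed that $\Pic X\simeq\Z$ if $d=\dim X\ge n$ and a general $n$-dimensional linear section of $X$ has nonzero intersection with every Schubert cycle of codimension $n$. The lines on a smooth quadric in $\P^5$ show that this hypothesis cannot simply be dropped. Their method does not identify a generator. At the end of their paper they suggest that, under the same hypothesis, the Pl\"ucker class should generate $\Pic X$, and that $X$ should have the cohomology of the Grassmannian up to degree $2d-N$. Perrin (\cite{P1}, \cite{P2}) explained their computation by the positivity of the intersection form on the middle cohomology. He also extended it to several other homogeneous spaces, again for the rank of the Picard group and under numerical hypotheses.

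In this paper we prove both expected statements for $\G(1,n)$, and we find what happens when there is no numerical hypothesis. The answer depends on the union $W\subset\P^n$ of the lines of $X$. If $W=\P^n$, which follows from the hypothesis of \cite{AC}, then $\pi_i(\G(1,n),X)=0$ for $i\le 2d-N+1$. The same holds if $W$ is singular. If $W$ is smooth, the cohomology of $(\G(1,n),X)$ in this range is a sum of shifted copies of that of $(\P^n,W)$.

In the first section we prove a Barth--Larsen theorem for families of subvarieties of projective space, whose members may be singular or of excess dimension. The proof serves as a model for the rest of the paper. It is a form of Deligne's passage to affine cones (see \cite{FL}), written in terms of perverse sheaves. Related local arguments are due to Faltings \cite{F} and Lyubeznik \cite{Ly}, and perverse sheaves were applied to Barth-type theorems in \cite{Bo} and \cite{AB}.

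The second section contains the main result, Theorem \ref{main}. We work on the space of $2\times(n+1)$ matrices, where all the difficulty is concentrated on the matrices of rank one. The self-intersection argument of Arrondo and Caravantes, in the form given to it by Perrin, removes the one obstruction that appears there.

In the third section we deduce that, for $d\ge n$, Sommese's bound $n+1-2c$ can be replaced by $n+1-c$, except for the lines on a smooth quadric hypersurface. It follows that the example of \cite{AC} in $\G(1,5)$ is the only one whose Picard group is not generated by the Pl\"ucker class. The last section discusses the sharpness of these results.

\section{Subvarieties of projective bundles and general method}

Varieties are complex and irreducible. We fix a field $\kk$. By a \emph{complex} we mean a bounded constructible complex of sheaves of $\kk$-vector spaces on a complex analytic space, and all functors are derived.

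\subsection{A relative Barth--Larsen result}

\begin{df}
The \emph{depth} of a complex $A$ is the least $i$ such that the perverse cohomology sheaf ${}^pH^i(A)$ is not zero. It is $+\infty$ if $A=0$.
\end{df}

We use the following standard properties of the middle perversity (see \cite[\S\S4.1--4.2]{BBD} and \cite[\S10.3]{KS}).
\begin{itemize}
\item[(D1)] On a connected complex manifold of dimension $M$, the perverse sheaf $\kk[M]$ is simple. In particular $\dep\kk=M$.
\item[(D2)] If $g$ is smooth of relative dimension $r$, then $g^*[r]$ commutes with perverse truncation. In particular $\dep g^*A\ge\dep A+r$.
\item[(D3)] If $g$ is proper with fibers of dimension at most $r$, then $\dep g_*A\ge\dep A-r$. If $g$ is finite, then $\dep g_*A=\dep A$.
\item[(D4)] Let $i$ be a closed embedding and $j$ the complementary open embedding. Then $i^!$ does not lower the depth, and neither does $j_*$ when the result is constructible.
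\item[(D5)] On a manifold of dimension $M$ we have $\dep(A\otimes B)\ge\dep A+\dep B-M$. Indeed, depth is additive for external products, the diagonal is locally defined by $M$ equations, and restriction to a hypersurface lowers the depth by at most one.
\item[(D6)] In a distinguished triangle $A\to A'\to A[-1]$, the complexes $A$ and $A'$ have the same depth. This follows from the long exact sequence of perverse cohomology.
\end{itemize}

If $\V$ is a vector bundle, we write $\V^0$ for the complement of its zero section. We call a complex on $\V^0$ \emph{conic} if it is the pullback of a complex on $\V^0/\C^*$. By (D2), perverse truncations of conic complexes are conic.

\begin{lma}\label{product}
Let $\V$ be a vector bundle over a connected manifold $T$, with total space of dimension $M$, and let $\rho:\V^0\to T$ be the projection. If $A$ and $B$ are conic complexes on $\V^0$, then the cup product fits in a distinguished triangle
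$$C\to\rho_*A\otimes\rho_*B\to\rho_*(A\otimes B)$$
with $\dep C\ge\dep A+\dep B-M$.
\end{lma}

\begin{proof}
Let $i:T\to\V$ be the zero section and $j:\V^0\to\V$ its complement. For a conic complex $A$, the complex $j_*A$ is constructible and the restriction map $\rho_*A\to i^*j_*A$ is an isomorphism. Both facts are seen on the blow-up of the zero section, which is a line bundle over $\V^0/\C^*$. Now apply the triangle $i^!\to i^*\to i^*j_*j^*$ to $j_*A\otimes j_*B$. We get $C=i^!(j_*A\otimes j_*B)$, and the bound follows from (D4) and (D5).
\end{proof}

\begin{lma}\label{cancel}
Let $T$ be a connected manifold, and let $\kk_T\to B$ be a morphism of complexes that is nonzero on $H^0$ of every stalk. Then $\dep A\ge\dep(A\otimes B)$ for every complex $A$ on $T$.
\end{lma}

\begin{proof}
Put $M=\dim T$ and $B'={}^p\tau^{\ge M}B$. On a dense open set $B$ has locally constant cohomology, and there $B'$ is the ordinary truncation $\tau^{\ge0}B$. Hence $\kk_T[M]\to{}^pH^M(B')$ is nonzero, so it is injective by (D1). The cone $C$ of $\kk_T\to B'$ therefore has depth at least $M$.

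We may assume $A\ne0$. Let $a=\dep A$. By (D5) we have $\dep(A\otimes C)\ge a$, so that ${}^pH^a(A)\to{}^pH^a(A\otimes B')$ is injective. This map factors through ${}^pH^a(A\otimes B)$, which is thus nonzero.
\end{proof}

\begin{prop}\label{relative}
Let $T$ be a connected manifold of dimension $w$. Let $Y\subset T\times\P^{n-1}$ be a closed submanifold of pure dimension $w+f$, with $f<n-1$, that maps onto $T$. Let $K_Y$ be the constant sheaf on the complement of $Y$, extended by zero, and let $\pr$ be the projection to $T$. Then
$$\dep\pr_*K_Y\ge w+2f-n+3.$$
\end{prop}

\begin{proof}
The triangle $K_Y\to\kk\to\kk_Y$ gives $\dep K_Y\ge w+f+1$. Take $\V=T\times\C^n$, and let $A$ and $B$ be the pullbacks to $\V^0$ of $K_Y$ and $\kk_Y$. Their depths are at least $w+f+2$ and $w+f+1$, and $A\otimes B=0$. By Lemma \ref{product},
$$\dep(\rho_*A\otimes\rho_*B)\ge(2w+2f+3)-(w+n)=w+2f-n+3.$$
Since $Y$ maps onto $T$, Lemma \ref{cancel} applies to $\kk_T\to\rho_*B$ and gives the same bound for $\rho_*A$. We conclude by (D6) and the Gysin triangle $\pr_*K_Y\to\rho_*A\to\pr_*K_Y[-1]$.
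\end{proof}

If $T$ is a point, this is the Barth--Larsen theorem: for a smooth subvariety $Y\subset\P^N$,
\begin{equation}\label{BL}
H^i(\P^N,Y;\kk)=0\quad\text{for } i\le2\dim Y-N+1.
\end{equation}

\subsection{The general method}

For a Grassmannian of lines, the role of the affine cone is played by the space of $2\times(n+1)$ matrices. The tensor product that was zero in the above proof is now supported on the matrices of rank one. These form a punctured vector bundle over $\P^1$, so we can use Lemma \ref{product} twice.

{\it Step (i):} On the space of all matrices, Lemma \ref{product} shows that a certain cup product is bijective in low degrees.

{\it Step (ii):} On the matrices of rank one, Lemma \ref{product} and Proposition \ref{relative} show that a second cup product, whose source also involves the cohomology of $\P^1$, is injective in the same degrees.

The result comes from comparing the two products. If the lines through some points form a family of excess dimension, Step (ii) requires a perverse truncation. We then have to check that the generator of $H^2(\P^1)$ survives it.

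\section{Subvarieties of Grassmannians of lines}

\subsection{Statement of the result and first remarks}

Write $G=\G(1,n)$, and let $L$ be its Pl\"ucker class. Let $I=\{(x,\ell):x\in\ell\}$ be the incidence variety, with projections $p:I\to\P^n$ and $q:I\to G$. For a smooth subvariety $X\subset G$ of dimension $d$ we put
$$I_X=q^{-1}(X),\quad W=p(I_X),\quad w=\dim W,$$
$$f=d+1-w,\qquad e=2d-\dim G=2d-2n+2.$$
Thus $f$ is the dimension of the family of lines of $X$ through a general point of $W$.

\begin{df}
The \emph{cylinder map} $\psi$ is the composition
$$H^{i+2}(\P^n,W)\xrightarrow{\ p^*\ }H^{i+2}(I,I_X)\xrightarrow{\ q_*\ }H^i(G,X),$$
where $q_*$ is integration along the fibers.
\end{df}

\begin{tma}\label{main}
Let $X\subset G=\G(1,n)$ be a smooth subvariety of dimension $d\ge n$.
\begin{enumerate}
\item[(i)] If $W=\P^n$, or if $2f\le n-2$, then $\pi_i(G,X)=0$ for $i\le e+1$. In particular, the restriction $H^i(G,\Z)\to H^i(X,\Z)$ is bijective for $i\le e$ and injective for $i=e+1$.
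\item[(ii)] If $2f\ge n-1$, then $W$ is smooth, and the map
$$\bigoplus_{j\ge0}H^{i+2-2j}(\P^n,W)\longrightarrow H^i(G,X),\qquad(a_j)\longmapsto\sum_jL^j\psi(a_j),$$
is bijective for $i\le e+1$, with coefficients in $\Z$ or in any field.
\end{enumerate}
\end{tma}

\begin{rem}
One of the Schubert cycles of codimension $n$ consists of the lines through a point inside a hyperplane. If $[X]L^{d-n}$ has nonzero intersection with it, then $W=\P^n$. So just one of the numerical conditions of \cite[Theorem 2.1]{AC} already gives the Barth--Larsen theorem in the whole range.
\end{rem}

\begin{rem}
The inequality $2f\le n-2$ is equivalent to $e+3\le2w-n+1$. If it holds and $W$ is smooth, the source of the map in (ii) is zero by (\ref{BL}). Hence the formula in (ii) is valid whenever $W$ is smooth, and the conclusion of (i) is valid whenever $W$ is singular.
\end{rem}

\begin{rem}\label{reduction}
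Denote by $\sigma_{a,b}$ the Schubert classes, of codimension $a+b$. By a theorem of Debarre (\cite[Corollaire 7.4]{D}, see also \cite[Theorem 0.4]{P2}), a subvariety $X\subset G$ with $[X]^2(\sigma_{1,1}+\sigma_{n-1,0})\ne0$ is simply connected. This condition is automatic for $d\ge n$. Indeed, write $[X]L^{d-n}=\sum a_j\sigma_{n-2-j,j}$. The classes $\sigma_{1,1}\sigma_{n-2-j,j}=\sigma_{n-1-j,j+1}$ form the dual basis of the classes $\sigma_{n-2-j,j}$, so that
$$[X]^2L^{2(d-n)}\sigma_{1,1}=\sum a_j^2>0.$$
Since $[X]^2\sigma_{n-1,0}$ is effective, the condition holds.

By universal coefficients and the relative Hurewicz theorem, the vanishing of $\pi_i(G,X)$ for $i\le i_0$ will thus follow from that of $H^i(G,X;\kk)$ for $i\le i_0$ and all fields $\kk$. In particular, the case $W=\P^n$, $2f\ge n-1$ of (i) follows from (ii).
\end{rem}

For the rest of the section we assume $X\ne G$. Then $n\ge3$. Also $f<n-1$, since $f=n-1$ would force $W=\P^n$ and $d=2n-2$.

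\subsection{General set-up}

Let $F=\kk_X$, and let $K$ be the constant sheaf on $G\setminus X$ extended by zero. Then
$$K\otimes F=0,\qquad\dep F=d,\qquad\dep K\ge d+1.$$
We put
\begin{equation}\label{def-m}
m=w+2f-n+3,\quad\text{so that}\quad m+w-n=e+3.
\end{equation}

Let $\A=\Hom(\C^2,\C^{n+1})$. Decompose $\A^0=\A\setminus\{0\}$ into the set $U$ of maps of rank two and the set $\Sigma$ of maps of rank one, and let $j:U\to\A^0$ be the inclusion. Taking images gives smooth maps $g:U\to G$ and $s:\Sigma\to\P^n$, of relative dimensions four and two. Taking kernels gives a map $\rho:\Sigma\to\P^1$, which makes $\Sigma$ the complement of the zero section in a vector bundle of rank $n+1$.

Let $S\subset U$ be the compact manifold of isometric embeddings $\C^2\to\C^{n+1}$. The restriction $\gamma:S\to G$ of $g$ is a principal $\mathrm U(2)$-bundle. For a complex $A$ on $G$ we define
$$\HH^*(A)=H^*(S,\gamma^*A),\qquad A^\sharp=(j_*g^*A)|_\Sigma.$$
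The complexes $j_*g^*A$ and $A^\sharp$ are conic, by smooth base change. The spectral sequence $H^a(G,A)\otimes H^b(\mathrm U(2))\Rightarrow\HH^{a+b}(A)$ shows that
\begin{equation}\label{descent}
H^*(G,A)\text{ and }\HH^*(A)\text{ have the same lowest nonzero degree.}
\end{equation}
Finally, for a locally closed subset $T\subset\P^n$ we put
$$S(T)=\{(u,a)\in S\times\P^1:u(a)\in T\}=S\times_Gp^{-1}(T).$$
We also write $\gamma^*A$ for its pullback to $S(T)$.

\begin{lma}\label{model}
Let $A$ be a complex on $G$.
\begin{enumerate}
\item[(a)] We have $H^*(\A^0,j_*g^*A)=\HH^*(A)$ and $H^*(s^{-1}(T),A^\sharp)=H^*(S(T),\gamma^*A)$, compatibly with restriction in $T$. The restriction from the first group to the second is the pullback by $S(T)\to S$.
\item[(b)] This restriction identifies $\rho_*A^\sharp$ with the constant complex on $\P^1$ with value $R\Gamma(S,\gamma^*A)$.
\item[(c)] There is a distinguished triangle $s^*p_*q^*A\to A^\sharp\to s^*p_*q^*A[-1]$. Hence
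$$\dep\big(A^\sharp|_{s^{-1}(T)}\big)\ge\dep\big((p_*q^*A)|_T\big)+2.$$
\end{enumerate}
\end{lma}

\begin{proof}
Let $P$ be the convex set of nonzero positive semidefinite Hermitian $2\times2$ matrices. It is the union of the set $P^+$ of definite matrices and the set $\partial P$ of matrices of rank one. The image and the trace identify $\partial P$ with $\P^1\times\R_{>0}$. By polar decomposition, the proper map
$$\mu:S\times P\to\A^0,\qquad\mu(u,b)=ub,$$
restricts to a homeomorphism $S\times P^+\to U$, and $\mu^{-1}(\Sigma)=S\times\partial P$.

Let $A_P$ be the pullback of $\gamma^*A$ to $S\times P$. Each point of $P$ has arbitrarily small convex neighborhoods, and these meet $P^+$ in nonempty convex sets. Hence $A_P$ is the direct image of its restriction to $S\times P^+$, and so $j_*g^*A=\mu_*A_P$. Proper base change now gives (a). It also gives (b), because on $S\times\partial P$ the map $\rho\mu(u,b)=\ker b$ is a trivial fibration with fiber $S\times\R_{>0}$.

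Over $\Sigma$, the map $\mu$ factors through
$$S\times\partial P\to\Sigma\times_{\P^n}I=\{(\phi,\ell):s(\phi)\in\ell\},\qquad(u,b)\mapsto(ub,\gamma(u)).$$
This is a principal circle bundle, the circle acting by rotating $u$ on $\ker b$. The direct image on $\Sigma$ of its Gysin triangle is the triangle in (c). The inequality follows from (D2) and (D6).
\end{proof}

We can now state the two steps of the method.

\begin{lma}\label{steps}
\begin{enumerate}
\item[(i)] The cup product
$$\HH^*(K)\otimes\HH^*(F)\to H^*(\Sigma,K^\sharp\otimes F^\sharp)$$
is bijective in degrees at most $e+3$ and injective in degree $e+4$.
\item[(ii)] Let $A$ be a complex on $G$ and $B$ a conic complex on $\Sigma$, with $\dep A^\sharp+\dep B\ge m+w+4$. Then the cup product
$$\HH^*(A)\otimes H^*(\Sigma,B)\to H^*(\Sigma,A^\sharp\otimes B)$$
is injective in degrees at most $e+3$.
\end{enumerate}
\end{lma}

\begin{proof}
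For (i), apply Lemma \ref{product} to the vector space $\A$ and the complexes $j_*g^*K$ and $j_*g^*F$. Their depths are at least $d+5$ and $d+4$, and their tensor product vanishes on $U$. The complex of vector spaces $C$ has no cohomology below degree $(2d+9)-(2n+2)=e+5$, which gives the statement.

For (ii), apply Lemma \ref{product} to $\rho:\Sigma\to\P^1$. By (\ref{def-m}), the complex $C$ on $\P^1$ has depth at least $(m+w+4)-(n+2)=e+5$. So $H^i(\P^1,C)=0$ for $i\le e+3$, by (D3). It remains to note that $H^*(\P^1,\rho_*A^\sharp\otimes\rho_*B)=\HH^*(A)\otimes H^*(\Sigma,B)$ by Lemma \ref{model}(b).
\end{proof}

\subsection{First geometric properties}

We need two facts about the map $I_X\to W$. The first one supplies the depths required in Lemma \ref{steps}(ii).

\begin{prop}\label{depths}
\begin{enumerate}
\item[(i)] If $2f\le n-2$, then $\dep p_*q^*K\ge m$.
\item[(ii)] If $2f\ge n-1$, then $W$ is smooth, $\dep\big((p_*q^*K)|_W\big)\ge m$, and $\dep p_*q^*F\ge w$.
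\end{enumerate}
\end{prop}

\begin{proof}
Take any point of $W$ as the origin of an affine chart $\C^n$. Recording the direction of each line identifies $p^{-1}(\C^n)$ with $\C^n\times\P^{n-1}$. The tangent cone of $W$ at $0$ has dimension $w$, so there is a linear map $\nu:\C^n\to\C^w$ whose kernel meets it only at $0$. Then $0$ is isolated in $W\cap\ker\nu$. Hence there are an open neighborhood $W'$ of $0$ in $W$ and a ball $T\subset\C^w$ around $0$ such that $\nu:W'\to T$ is finite and surjective, with $\nu^{-1}(0)=\{0\}$.

Put $Y=I_X\cap p^{-1}(W')$. This is a manifold of dimension $w+f$, proper over $T$. We claim that, after shrinking $T$, the map
$$\nu\times\mathrm{id}:Y\to T\times\P^{n-1}$$
is a closed embedding. It is injective on the compact fiber $Y_0$ over $0$. At a point of $Y_0$, a tangent vector of $Y$ killed by its differential has the form $(v,0)$ with $\nu(v)=0$. As $Y$ is smooth, $v$ is the velocity at $0$ of a holomorphic arc in $W$. So $v$ lies in the tangent cone, and $v=0$. The map is therefore an injective immersion on a neighborhood of $Y_0$, and the claim follows by properness.

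Suppose $2f\ge n-1$. All fibers of $I_X\to W$ have dimension at least $f$. By the claim, two distinct points of $W'$ with the same image in $T$ would give two disjoint subvarieties of $\P^{n-1}$ of dimension at least $f$, which is impossible. So $\nu:W'\to T$ is finite and bijective, hence an isomorphism, and $W$ is smooth. Proposition \ref{relative} now gives the bound for $(p_*q^*K)|_W$. In the triangle
$$(p_*q^*K)|_W\to(p_*\kk_I)|_W\to p_*q^*F$$
the middle term has depth $w$. Thus $\dep p_*q^*F\ge\min\{w,m-1\}=w$. This proves (ii).

Suppose $2f\le n-2$, that is, $m\le w+1$. If $W=\P^n$, then (i) is Proposition \ref{relative} on each affine chart. If $W\ne\P^n$, we apply that proposition to $Y\subset T\times\P^{n-1}$. The triangle $\pr_*K_Y\to\pr_*\kk\to\pr_*\kk_Y$ gives
$$\dep\pr_*\kk_Y\ge\min\{w,m-1\}=m-1.$$
Now $\pr_*\kk_Y=\nu_*\big((p_*q^*F)|_{W'}\big)$ and $\nu$ is finite, so $\dep p_*q^*F\ge m-1$ by (D3). Since $\dep p_*\kk_I=n\ge w+1\ge m$, the triangle $p_*q^*K\to p_*\kk_I\to p_*q^*F$ proves (i).
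\end{proof}

The second fact will control the truncation. It rests on the next lemma, which is the self-intersection argument of \cite{AC} and \cite[\S3.1]{P2}. In place of the Hodge index theorem on auxiliary surfaces, we use an argument of Ross and Toma \cite{RT}, based on \cite{BG}, that needs no numerical hypothesis.

\begin{lma}\label{rank-one}
Let $\iota:X\to G$ be a smooth subvariety of dimension exactly $n\ge3$. For every divisor $D$ on $X$ there is $\lambda\in\R$ such that $\iota_*[D]=\lambda\,\iota_*(L|_X)$ in $H^{2n-2}(G,\R)$.
\end{lma}

\begin{proof}
The normal bundle $\N$ of $X$ is globally generated of rank $n-2$. For real $t\ge0$, let $c_i(t)$ be the Chern classes of the formal twist of $\N$ by $tL$. Consider the quadratic form $Q_t(\delta)=\int_X\delta^2c_{n-2}(t)$ on $H^{1,1}(X,\R)$.

We claim that $Q_t$ is nondegenerate for $t>0$. Let $\xi$ be the tautological class of the bundle $\P(\N)$ of rank one quotients. Then $\xi_t=\xi+tL$ is a K\"ahler class, and $\sum_{i=0}^{n-2}(-1)^ic_i(t)\xi_t^{n-2-i}=0$. If $\delta$ is in the kernel of $Q_t$, then $\delta c_{n-2}(t)=0$. Hence $\xi_t$ kills the class
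$$\delta\sum_{i=0}^{n-3}(-1)^ic_i(t)\xi_t^{n-3-i}\in H^{2n-4}(\P(\N),\R).$$
As $\dim\P(\N)=2n-3$, this class is zero by the hard Lefschetz theorem. Its direct image on $X$ is $\delta$, which proves the claim.

As $t\to\infty$, the form $t^{2-n}Q_t$ tends to $\int_X\delta^2L^{n-2}$, which is nondegenerate with exactly one positive eigenvalue. So every $Q_t$ with $t>0$ has exactly one positive eigenvalue, and $Q_0$ has at most one. On the other hand, the self-intersection formula gives $Q_0(\delta)=\int_G(\iota_*\delta)^2$. The Schubert classes are an orthonormal basis of $H^{2n-2}(G,\R)$. Therefore $\iota_*$ has rank at most one on $H^{1,1}(X,\R)$, and its image is spanned by $\iota_*(L|_X)\ne0$.
\end{proof}

\begin{prop}\label{miss}
If $Z\subset W$ is a closed algebraic subset of dimension at most $w-2$, then some line of $X$ is disjoint from $Z$.
\end{prop}

\begin{proof}
If $d>n$, then $f\ge2$, so the lines of a general hyperplane section of $X$ still cover $W$. We may thus assume $d=n$, and then $f=n+1-w\ge1$. Let $h$ be the pullback to $I_X$ of the hyperplane class of $\P^n$. On $I_X$ we have $h^{w+1}=0$ and $\int h^wL^f>0$.

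Suppose that all the lines meet $Z$. Then $I_X\cap p^{-1}(Z)$ contains a prime divisor $\Gamma$ of $I_X$ that dominates $X$. Its class is $ah+q^*[D]$, with $a>0$ and $D$ a divisor on $X$. Moreover $[\Gamma]h^{w-1}=0$, because $\dim Z\le w-2$.

The direct image on $X$ of a monomial in $h$ and $L$ is the restriction of a class on $G$. So, by Lemma \ref{rank-one}, we may replace $[D]$ with $\lambda L$ when intersecting $\Gamma$ with such monomials. This gives
$$\int(ah+\lambda L)h^wL^{f-1}=0,\qquad\int(ah+\lambda L)h^{w-1}L^f=0.$$
The first equality gives $\lambda=0$. The second then gives $a=0$, a contradiction.
\end{proof}

\subsection{End of the proof}

By Remark \ref{reduction} and Proposition \ref{depths}(ii), Theorem \ref{main} follows from Lemma \ref{first-case} and Corollary \ref{second-case} below.

\begin{lma}\label{first-case}
If $2f\le n-2$, then $H^i(G,X;\kk)=0$ for $i\le e+1$.
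\end{lma}

\begin{proof}
Let $Z\subset W$ be the closed set over which the fibers of $I_X\to W$ have dimension greater than $f$. Its preimage is a proper closed subset of the irreducible variety $I_X$, so $\dim Z\le w-2$. Over $T=\P^n\setminus Z$, the complex $p_*q^*F$ has depth at least $(d+1)-f=w$ by (D3). By Lemma \ref{model}(c), the truncation map
$$F^\sharp\to F':={}^p\tau^{\ge w+2}F^\sharp$$
is therefore an isomorphism over $s^{-1}(T)$.

By Lemma \ref{model}(a),
$$H^2(\Sigma,F^\sharp)=H^2(\gamma^{-1}(X)\times\P^1)=\HH^2(F)\oplus\kk\,\omega,$$
where $\omega$ comes from a generator of $H^2(\P^1)$. By Proposition \ref{miss} there is $u\in\gamma^{-1}(X)$ with $\{u\}\times\P^1\subset S(T)$. Restriction to $\{u\}\times\P^1$ defines a linear form $\varepsilon$ on $H^2(\Sigma,F^\sharp)$ that vanishes on $\HH^2(F)$ and has $\varepsilon(\omega)=1$. This form factors through $H^2(s^{-1}(T),F^\sharp)$, and hence through $H^2(\Sigma,F')$. We extend it by zero to the other degrees.

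Let $\alpha\in\HH^i(K)$ with $i\le e+1$. By Lemma \ref{steps}(i), there is $z\in\HH^*(K)\otimes\HH^*(F)$ of degree $i+2$ such that
$$\alpha\otimes\omega-z\in\HH^*(K)\otimes H^*(\Sigma,F^\sharp)$$
maps to zero in $H^{i+2}(\Sigma,K^\sharp\otimes F^\sharp)$. It then maps to zero in $H^{i+2}(\Sigma,K^\sharp\otimes F')$ as well. We have $\dep F'\ge w+2$, and $\dep K^\sharp\ge m+2$ by Proposition \ref{depths}(i) and Lemma \ref{model}(c). So Lemma \ref{steps}(ii), with $A=K$ and $B=F'$, shows that $\alpha\otimes\omega-z$ maps to zero in $\HH^*(K)\otimes H^*(\Sigma,F')$. Applying $\mathrm{id}\otimes\varepsilon$, we get $\alpha=0$.

Thus $\HH^i(K)=0$ for $i\le e+1$. Since $H^i(G,K)=H^i(G,X;\kk)$, we conclude by (\ref{descent}).
\end{proof}

For the other case, put $I^W=p^{-1}(W)$ and let $r:I^W\to G$ be the restriction of $q$. Note that $r^{-1}(X)=I_X$.

\begin{lma}\label{comparison}
If $2f\ge n-1$, then $r^*:H^i(G,X)\to H^i(I^W,I_X)$ is bijective for $i\le e+3$, with coefficients in $\Z$ or in any field.
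\end{lma}

\begin{proof}
Let $K'$ be the restriction of $K^\sharp$ to $s^{-1}(W)$, regarded as a conic complex on $\Sigma$. As $F^\sharp$ is supported on $s^{-1}(W)$, we have $K^\sharp\otimes F^\sharp=K'\otimes F^\sharp$. The cup product of Lemma \ref{steps}(i) thus factors as
$$\HH^*(K)\otimes\HH^*(F)\xrightarrow{\ \theta\otimes\mathrm{id}\ }H^*(\Sigma,K')\otimes\HH^*(F)\longrightarrow H^*(\Sigma,K'\otimes F^\sharp),$$
where $\theta$ is the restriction map.

By Proposition \ref{depths}(ii) and Lemma \ref{model}(c), we have $\dep K'\ge m+2$ and $\dep F^\sharp\ge w+2$. So the second arrow is injective in degrees at most $e+3$, by Lemma \ref{steps}(ii) with $A=F$ and $B=K'$. It follows from Lemma \ref{steps}(i) that $\theta\otimes\mathrm{id}$ is bijective in degrees at most $e+3$ and injective in degree $e+4$. The same holds for its direct summand $\theta$, since $\HH^0(F)=\kk$.

By Lemma \ref{model}(a) and proper base change, $\theta$ is the map $\HH^*(K)\to\HH^*(r_*r^*K)$ induced by $K\to r_*r^*K$. Let $C$ be the cone of the latter morphism. We have shown that $\HH^i(C)=0$ for $i\le e+3$. By (\ref{descent}), $H^i(G,C)=0$ for $i\le e+3$. These are the cohomology groups of the cone of $r^*$ on relative cochains. They vanish for every field, and the corresponding integral groups are finitely generated, so those vanish too.
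\end{proof}

\begin{cor}\label{second-case}
If $2f\ge n-1$, the map in Theorem \ref{main}(ii) is bijective for $i\le e+1$.
\end{cor}

\begin{proof}
By Lemma \ref{comparison}, in degrees at most $e+3$ the restriction $H^*(I,I_X)\to H^*(I^W,I_X)$ maps $q^*H^*(G,X)$ isomorphically onto its target. For $i\le e+1$, the exact sequence of the triple $(I,I^W,I_X)$ therefore gives
$$H^{i+2}(I,I_X)=H^{i+2}(I,I^W)\oplus q^*H^{i+2}(G,X).$$
As $q$ is the projectivization of a rank two bundle, $q_*$ is surjective with kernel the second summand. So it maps $H^{i+2}(I,I^W)$ isomorphically onto $H^i(G,X)$.

Finally, $p$ is a $\P^{n-1}$-bundle, and $L$ restricts to the hyperplane class on its fibers. Hence
$$H^{i+2}(I,I^W)=\bigoplus_{j=0}^{n-1}L^j\,p^*H^{i+2-2j}(\P^n,W).$$
The terms with $j\ge n$ in Theorem \ref{main}(ii) are zero, because $i+2\le e+3<2n$. The projection formula completes the proof.
\end{proof}

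\section{The Picard group}

We now deduce statements in which $W$ does not appear. If $c$ is the codimension of $X$, the bound in the next theorem equals $n+1-c$.

\begin{tma}\label{uniform}
Let $X\subset G=\G(1,n)$ be a smooth subvariety of dimension $d\ge n$. Then $\pi_i(G,X)=0$ for $i\le d-n+3$, unless $X$ is the variety of all lines on a smooth quadric hypersurface of $\P^n$.
\end{tma}

\begin{proof}
Since $d-n+3\le e+1$, Theorem \ref{main}(i) lets us assume $2f\ge n-1$. Then $W$ is smooth. By Theorem \ref{main}(ii) and Remark \ref{reduction}, it is enough to prove
\begin{equation}\label{needed}
H^i(\P^n,W;\kk)=0\quad\text{for } i\le d-n+5=w+f-n+4.
\end{equation}
The lines of $W$ through a point lie in the embedded tangent space at that point. So $f\le w-1$, with equality only if $W$ is linear. If $W$ is linear, the groups in (\ref{needed}) vanish for $i\le2w+1$, which is enough. If $f\le w-3$, then (\ref{needed}) follows from (\ref{BL}).

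There remains the case in which $f=w-2$ and $W$ is not linear. Then $n\le d=2w-3$, so $\Pic W$ is generated by the hyperplane class, by Barth--Larsen. At a general point $x\in W$ the second fundamental form is not zero. Hence the lines of $W$ through $x$ lie on a quadric cone in the tangent space $\P^w$. They sweep out a set of dimension $w-1$, so $W$ contains a prime divisor of degree at most two. This degree is a multiple of $\deg W$, and therefore $W$ is a smooth quadric in some $\P^{w+1}$.

By the Lefschetz hyperplane theorem, $H^i(\P^n,W;\kk)=0$ for $i\le w$. This gives (\ref{needed}) if $n\ge w+2$. If $n=w+1$, then $w\ge4$, and the variety of lines on $W$ is irreducible of dimension $2w-3=d$. So it is equal to $X$.
\end{proof}

\begin{cor}\label{picard}
Let $X\subset\G(1,n)$ be a smooth subvariety of dimension at least $n$. Then $\Pic X=H^2(X,\Z)=\Z L$, unless $n=5$ and $X$ is the variety of lines on a smooth quadric in $\P^5$. In that case $\Pic X\simeq\Z^2$.
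\end{cor}

\begin{proof}
Since $X$ is simply connected, $\Pic X$ injects into $H^2(X,\Z)$. So the first assertion holds whenever $H^i(G,X;\Z)=0$ for $i\le3$. By Theorem \ref{uniform}, we only need to consider the lines on a smooth quadric hypersurface $W$. Here $d=2n-5$ and $f=n-3$, so $n\ge5$ and $2f\ge n-1$. As $H^i(\P^n,W;\Z)=0$ for $i\le n-1$, Theorem \ref{main}(ii) gives the required vanishing when $n\ge6$. When $n=5$, $X$ is the point-plane incidence variety of $\P^3$, as observed in \cite{AC}, and its Picard group is $\Z^2$.
\end{proof}

\section{Further examples and remarks}

The first example shows that the ranges in Corollary \ref{picard} and Theorem \ref{main} cannot be extended in general.

\begin{ex}
Take disjoint linear subspaces $\P^a,\P^b\subset\P^n$ with $a,b\ge1$ and $a+b=n-1$. The lines joining them form a copy of $\P^a\times\P^b$ in $\G(1,n)$. So Corollary \ref{picard} fails in dimension $n-1$ for every $n\ge3$.

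Next, let $X$ be a smooth hypersurface of large degree in $G$. Then $W=\P^n$ and $e+1=d=2n-3$. We have $H^d(X,\C)\ne0$, because $X$ carries holomorphic $d$-forms, while $H^d(G,\C)=0$. So Theorem \ref{main} fails for $i=e+2$.
\end{ex}

The next example shows that the terms coming from $W$ do occur.

\begin{ex}
Assume $2f\ge n-1$. The restriction $H^l(\P^n,\Z)\to H^l(W,\Z)$ is injective for $l\le2w+1$. This includes all $l\le e+3$, because $e\le d\le2w-2$. By Theorem \ref{main}(ii), the map $H^i(G,X;\Z)\to H^i(G,\Z)$ is then zero for $i\le e+1$, and for $i\le e$ we get exact sequences
$$0\to H^i(G,\Z)\to H^i(X,\Z)\to\bigoplus_{j\ge0}\frac{H^{i+2-2j}(W,\Z)}{H^{i+2-2j}(\P^n,\Z)}\to0.$$

For instance, let $W$ be a general hypersurface of degree $\delta$, with $3\le\delta\le(n-1)/2$. Its variety of lines $X$ is smooth and irreducible of dimension $2n-3-\delta$, and the lines cover $W$ (see \cite{DM}, which also proves a Lefschetz theorem for such varieties). Here $f=n-1-\delta$ and $e\ge n-3$. The sequence shows the primitive cohomology of $W$ appearing in $H^{n-3}(X)$, inside the Barth--Larsen range. For $\delta=3$ it also shows that the bound in Theorem \ref{uniform} is attained.
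\end{ex}

The absence of numerical hypotheses in Corollary \ref{picard} is special to lines. In $\G(k,n)$, consider the subspaces spanned by a point of a fixed line and a $(k-1)$-plane of a complementary $\P^{n-2}$. They form a copy $X$ of $\P^1\times\G(k-1,n-2)$, with
$$2\dim X-\dim\G(k,n)=(k-1)(n-k-2).$$
Whenever this number is at least two, $X$ has Picard rank two within the Barth--Larsen range. One may still ask whether the Barth--Larsen theorem holds in the whole range for smooth subvarieties of $\G(k,n)$ whose Schubert coefficients are all positive. We do not prove this. Our method would need a substitute for Proposition \ref{miss} on the matrices of each intermediate rank.

\end{document}
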